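\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{subproof}{\par\noindent{\it Proof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}
\newcommand{\induce}[2]{#1\langle #2\rangle}

\title{Arc-disjoint highly connected spanning subdigraphs in digraphs of
  bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all positive integers $k$, $t$ and $\alpha$, every
$64t^2k^4\alpha$-strong digraph of independence number at most $\alpha$
has $t$ arc-disjoint $k$-strong spanning subdigraphs. The same holds for
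every digraph of order $n$ and minimum out-degree $\delta$ whose
vertex-connectivity is at least $64t^2k^3n/\delta$. These are
vertex-connectivity versions, for the two classes in question, of a
conjecture of Thomassen on in- and out-branchings and of a conjecture of
Bang-Jensen and Yeo on strong spanning subdigraphs. Both results follow
from a description, valid in every digraph, of what can obstruct such a
packing. We also disprove a conjecture of Bang-Jensen, Bessy, Havet and
Yeo: for every $n\geq 7$ there is a 2-arc-strong digraph of order $n$ and
independence number 2 with a vertex that is not the common root of an
out-branching and an in-branching which are arc-disjoint.\\
\noindent{\bf Keywords:} Arc-disjoint spanning subdigraphs,
vertex-connectivity, independence number, out-branching, in-branching.
\end{abstract}

\section{Introduction}

A highly connected graph can be split into many highly connected spanning
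subgraphs. For edge-connectivity this follows from the tree packing
theorem of Nash-Williams and Tutte \cite{NW,Tutte}. For
vertex-connectivity it is a recent theorem of Garamv\"olgyi, Jord\'an,
Kir\'aly and Vill\'anyi \cite{GJKV}: every $10tk(k+1)$-connected graph has
$t$ edge-disjoint $k$-connected spanning subgraphs. Each of these results
rests on a matroid, and no matroid is known to play this part for digraphs.
Edmonds' theorem \cite{Edmonds} packs out-branchings, but it does not apply
when paths are needed both from a root and back to it. The basic questions
are the following.

\begin{conjecture}[Thomassen \cite{Thomassen}]\label{conj:T}
Sufficiently high arc-connectivity forces a {\bf good pair}, that is, an
in-branching and an out-branching with no arc in common.
\end{conjecture}

\begin{conjecture}[Bang-Jensen and Yeo \cite{BJY}]\label{conj:BJY}
Sufficiently high arc-connectivity forces two arc-disjoint strong spanning
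subdigraphs.
\end{conjecture}

The published work on these conjectures concerns classes of dense
digraphs, among them semicomplete digraphs \cite{BJ91,BJY}, locally
semicomplete digraphs \cite{BJH}, semicomplete compositions \cite{BJGY}
and split digraphs \cite{BJW}; see also \cite{dense}. Bang-Jensen, Bessy,
Havet and Yeo \cite{BBHY} took the independence number as the measure of
density. They proved that a 2-arc-strong digraph of independence number at
most 2 has a good pair.

In this paper we study the directed counterpart of the theorem in
\cite{GJKV}, in which the pieces must have high vertex-connectivity.

\begin{problem}\label{prob:main}
Is there a function $f$ such that every $f(k,t)$-strong digraph has $t$
arc-disjoint $k$-strong spanning subdigraphs?
\end{problem}

A positive answer would imply both conjectures. To see this, replace each
vertex of a highly arc-strong digraph by a large complete digraph, and
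attach the old arcs at distinct vertices. We answer Problem~\ref{prob:main}
for every bound on the independence number, and for digraphs of linear
minimum out-degree.

\begin{theorem}\label{thm:main}
Let $k$ and $t$ be positive integers and let $D$ be a strong digraph of
order $n\geq 2$. If
\[
\kappa(D)\ \geq\ 64\,t^2k^3\cdot\min\Bigl\{k\,\alpha(D),\ \frac{n}{\delta^+(D)}\Bigr\},
\]
then $D$ has $t$ arc-disjoint $k$-strong spanning subdigraphs. For $k=1$
the same holds with $\lambda(D)$ in place of $\kappa(D)$.
\end{theorem}

The point of the theorem is the case $k\geq 2$, where we know of no
earlier result for digraphs of independence number 2 or more. The closest
work we know is on splitting the vertex set of a highly connected
tournament \cite{KOT}, and on finding one sparse $k$-strong spanning
subdigraph in a dense digraph \cite{Kang}. The case $k=1$, $t=2$ gives good
pairs with arbitrary prescribed roots whenever
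$\lambda(D)\geq 256\,\alpha(D)$.

We have not been able to remove the dependence on $\alpha(D)$ or
$n/\delta^+(D)$. So this paper does not settle Problem~\ref{prob:main},
or either conjecture, for all digraphs. What we do prove for all digraphs
is Theorem~\ref{thm:obstruction}. It says that a highly connected digraph
without the desired packing has a sparse set of arcs whose deletion
creates many disjoint sets with few out-neighbours. The independence
number and the minimum out-degree are used only to bound the number of
these sets.

Our second result concerns the following conjecture, which is restated in
\cite{BBY}.

\begin{conjecture}[Bang-Jensen, Bessy, Havet and Yeo \cite{BBHY}]\label{conj:root}
In a 2-arc-strong digraph of independence number 2, each vertex is the root
of both branchings of some good pair.
\end{conjecture}

We show in Section~\ref{sec:example} that this is false, already for
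co-bipartite digraphs on 7 vertices.

\section{Notation and preliminaries}

We follow \cite{book} for standard terminology. Digraphs are finite and
have neither loops nor parallel arcs, but they may have directed 2-cycles.
A digraph is {\bf $k$-strong} if it has more than $k$ vertices and deleting
fewer than $k$ vertices always leaves a strong digraph. We write
$\kappa(D)$, $\lambda(D)$, $\alpha(D)$ and $\delta^+(D)$ for the
vertex-connectivity, the arc-connectivity, the independence number and the
minimum out-degree of $D$.

Let $D=(V,A)$. We identify a set $F\subseteq A$ with the spanning
subdigraph $(V,F)$. For $X\subseteq V$, we denote by $N_F^-(X)$
(resp.\ $N_F^+(X)$) the set of vertices outside $X$ that have an arc of $F$
to (resp.\ from) $X$. A set $X$ {\bf splits} a set $Z$ if both $Z\cap X$
and $Z-X$ are non-empty.

\begin{lemma}\label{lem:menger}
Let $Z$ and $P$ be disjoint sets of vertices of $D$ such that $Z$ and
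$V-Z-P$ are non-empty. If $m$ arcs go from $V-Z-P$ to $Z$, then
$\kappa(D)\leq |P|+m$.
\end{lemma}
\begin{proof}
By Menger's theorem there are $\kappa(D)$ internally disjoint paths from a
vertex of $V-Z-P$ to a vertex of $Z$. Each of them has an internal vertex
in $P$ or uses one of the $m$ arcs.
\end{proof}

Given a set $W\subseteq V$ of {\bf roots}, put
\[
\varphi_F^-(X)=|N_F^-(X)|+|X\cap W|\qquad\text{and}\qquad
\varphi_F^+(X)=|N_F^+(X)|+|X\cap W|.
\]
The function $X\mapsto|X\cup N_F^-(X)|$ is submodular, and it differs from
$\varphi_F^-$ by a modular function. So $\varphi_F^-$ is submodular, and
likewise $\varphi_F^+$.

The next lemma separates $k$-strong connectivity into a condition on paths
from the roots and a condition on paths to the roots. A similar majority
argument is used in \cite{GJKV}.

\begin{lemma}\label{lem:roots}
Let $|W|=\ell=2k-1$ and $|V|>k$. If $\varphi_F^-(X)\geq\ell$ and
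$\varphi_F^+(X)\geq\ell$ for every non-empty $X\subseteq V$, then $F$ is
$k$-strong.
\end{lemma}
\begin{proof}
Otherwise there is a partition $(X,S,Y)$ of $V$ such that $X$ and $Y$ are
non-empty, $|S|\leq k-1$, and no arc of $F$ goes from $Y$ to $X$. Then
$\varphi_F^-(X)+\varphi_F^+(Y)\leq 2|S|+|W|\leq 2\ell-1$, a contradiction.
\end{proof}

A family of sets is {\bf laminar} if any two members are disjoint or
nested. We view a laminar family of distinct non-empty sets as a forest, in
which the {\bf parent} of a member is the smallest member properly
containing it. Two members are {\bf siblings} if they have the same parent
or are both maximal. A {\bf segment} is a maximal sequence
$X_1\subset\dots\subset X_r$ in which each $X_i$ with $i<r$ is the only
child of $X_{i+1}$. We call $X_r$ its {\bf top}. The segments partition the
family, and we use three facts about them.

\begin{enumerate}[(L1)]
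\item A member that has a sibling is the top of its segment.
\item If there are at most $b$ minimal members, then there are at most $2b$
  segments. Indeed, the first member of a segment has either no child or at
  least two.
\item The sets $X_r-X_1$ arising from different segments are disjoint.
  Indeed, the smallest member containing an element of $X_r-X_1$ is one of
  $X_2,\dots,X_r$.
\end{enumerate}

\section{Partitions that meet given lists}

In this section there is no digraph. Let $E$ be a finite set. A {\bf list}
is a finite sequence of non-empty subsets of $E$, and its members are
distinguished by their positions. A set $F\subseteq E$ {\bf meets} the list
if it intersects every member.

A {\bf run} for a list is a sequence $(F_1,C_1),\dots,(F_p,C_p)$, possibly
empty, such that
\begin{itemize}
\item $F_1\subseteq\dots\subseteq F_p\subseteq E$;
\item $C_i$ is the first member of the list that is disjoint from $F_i$;
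\item $C_{i+1}$ comes strictly later in the list than $C_i$.
\end{itemize}
We call $C_1,\dots,C_p$ the {\bf labels} of the run. For $i<p$, the set
$F_{i+1}$ intersects $C_i$. As part of the run we fix an element of
$C_i\cap F_{i+1}$, called the {\bf pivot} of $C_i$. The last label has no
pivot. The pivot of $C_i$ lies in every later set $F_j$, and hence in no
later label. So the pivots of a run are distinct.

The following lemma is in the spirit of the matchability conditions of
Haxell \cite{Haxell} and of Aharoni and Haxell \cite{AH}. Runs resemble the
ordered sequences of generators in Lyubeznik's resolution of a monomial
ideal \cite{Lyubeznik}.

\begin{lemma}\label{lem:runs}
Let ${\cal C}_1,\dots,{\cal C}_t$ be lists of subsets of $E$. Suppose that
there is no partition $(E_1,\dots,E_t)$ of $E$ in which $E_c$ meets
${\cal C}_c$ for every $c\in[t]$. Then there are runs for
${\cal C}_1,\dots,{\cal C}_t$, not all empty, such that all but at most
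$t-1$ elements of the union of their labels are pivots.
\end{lemma}

\begin{proof}
Let $\Delta$ be the simplex of probability vectors on $[t]$. We write a
point of $\Delta^E$ as $x=(x_{e,c})$, where $e\in E$ and $c\in[t]$. For a
member $C$ of ${\cal C}_c$, put $M_{c,C}(x)=\max_{e\in C}x_{e,c}$ and
\[
\mu_{c,C}(x)=\max\Bigl\{0,\ \min\bigl\{1,\min_{C'\text{ before }C}M_{c,C'}(x)\bigr\}
-\max\bigl\{\tfrac12,M_{c,C}(x)\bigr\}\Bigr\}.
\]
This is a continuous function of $x$. It is the length of the interval of
those $\theta\in(\frac12,1)$ for which $C$ is the first member of
${\cal C}_c$ disjoint from
\[
F_c(\theta)=\{e\in E\mid x_{e,c}>\theta\}.
\]
We say that $(c,C)$ is {\bf active} at $x$ if $\mu_{c,C}(x)>0$.

The sets $F_1(\frac12),\dots,F_t(\frac12)$ are pairwise disjoint, so they
extend to a partition of $E$. By the hypothesis, some $F_c(\frac12)$ does
not meet ${\cal C}_c$. Then no $F_c(\theta)$ with $\theta>\frac12$ meets
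${\cal C}_c$. Hence some pair is active at every $x$.

Choose positive reals $w_{c,C,e}$ that are algebraically independent over
the rationals, and put
\[
p_{e,c}(x)=\sum_{C\in{\cal C}_c,\ e\in C}w_{c,C,e}\,\mu_{c,C}(x).
\]
Consider the map of $\Delta^E$ to itself which replaces each vector
$(x_{e,c})_{c\in[t]}$ by the point of $\Delta$ nearest to
$(x_{e,c}+p_{e,c}(x))_{c\in[t]}$. It is continuous, so it has a fixed point
$x$ by Brouwer's theorem. At this point,
\begin{equation}\label{eq:fixed}
x_{e,c}>0\quad\text{implies}\quad p_{e,c}(x)=\max_{c'\in[t]}p_{e,c'}(x).
\end{equation}
Let $N\geq1$ be the number of pairs $(c,C)$ that are active at $x$, and let
$R$ be the union of the corresponding sets $C$.

\begin{claim}\label{cl:count}
$|R|\leq N-1$.
\end{claim}
\begin{subproof}
Let $e\in R$, so that the maximum in \eqref{eq:fixed} is positive. Suppose
it is attained by a single index $c$. Then $x_{e,c}=1$, so
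$\mu_{c,C}(x)=0$ for every $C\in{\cal C}_c$ containing $e$. This gives
$p_{e,c}(x)=0$, a contradiction. Hence there are two distinct indices
$c(e)$ and $c'(e)$ with
\[
p_{e,c(e)}(x)-p_{e,c'(e)}(x)=0\qquad\text{and}\qquad p_{e,c(e)}(x)>0.
\]
View these as $|R|$ linear equations in the $N$ positive numbers
$\mu_{c,C}(x)$. Every row of the coefficient matrix is non-zero, and the
non-zero entries of the matrix are algebraically independent. So a set of
rows is linearly independent if and only if it can be matched to distinct
columns through non-zero entries.

Suppose that the rows are dependent, and take a minimal dependent set of
rows, say of size $r$. By Hall's theorem, their non-zero entries occupy
exactly $r-1\geq1$ columns. Any $r-1$ of these rows form a non-singular
square matrix on those columns. This matrix annihilates a positive vector,
which is impossible. Thus the matrix has rank $|R|$. It has $N$ columns and
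a non-zero kernel, so $|R|\leq N-1$.
\end{subproof}

For each active pair $(c,C)$, choose $\theta$ in the interior of its
interval and take the set $F_c(\theta)$. Later members of ${\cal C}_c$
correspond to smaller values of $\theta$, and hence to larger sets. So the
active members of ${\cal C}_c$ are the labels of a run. A pivot $e$ of this
run satisfies $x_{e,c}>\frac12$, so different runs have no common pivot.
There are therefore at least $N-t$ distinct pivots, all in $R$. By
Claim~\ref{cl:count}, at most $t-1$ elements of $R$ are not pivots.
\end{proof}

\section{Runs in digraphs}

Throughout this section $\ell=2k-1$, the digraph $D=(V,A)$ is
$\ell$-strong, and $W$ is a fixed set of $\ell$ roots.

Consider the pairs $(X,S)$ of disjoint sets of vertices for which
$X\neq\emptyset$ and $|S|+|X\cap W|\leq\ell-1$. We call $|S|+|X\cap W|$ the
{\bf order} of the pair. The set $V-X-S$ contains a root, so it is
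non-empty. Each such pair defines two sets of arcs:
\begin{itemize}
\item the {\bf entrance} $(X,S)$ consists of the arcs from $V-X-S$ to $X$;
\item the {\bf exit} $(X,S)$ consists of the arcs from $X$ to $V-X-S$.
\end{itemize}
Both are non-empty, because $D$ is $\ell$-strong. Pairs of sets of this
kind are standard in the study of vertex-connectivity \cite{FJ}.

Let ${\cal C}$ be the following list. It starts with all the entrances,
sorted by increasing order and then by {\em decreasing} size of $X$. It
continues with all the exits, sorted by increasing order and then by
{\em increasing} size of $X$. Remaining ties are broken arbitrarily. If
$\varphi_F^-(X)<\ell$, then $F$ is disjoint from the entrance
$(X,N_F^-(X))$, and the same holds for $\varphi_F^+$ and exits. So, by
Lemma~\ref{lem:roots}, every set of arcs that meets ${\cal C}$ is
$k$-strong.

A {\bf phase} of a run for ${\cal C}$ consists of all its labels of one
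kind (entrance or exit) and one order $j\in\{0,\dots,\ell-1\}$.

\begin{lemma}\label{lem:phase}
Let $(X,S)$ and $(X',S')$ be two labels in the same phase of a run for
${\cal C}$, with $(X,S)$ the earlier one. Let $uv$ be the pivot of $(X,S)$,
and suppose that $X\cap X'\neq\emptyset$.
\begin{enumerate}[(a)]
\item If the labels are entrances, then $X'\subseteq X$ and $v\in X-X'$.
\item If the labels are exits, then $X$ is a proper subset of $X'$, and $v$
  belongs to $X'\cup S'$ but not to $X\cup S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the common order, and let $F\subseteq F'$ be the sets of the run
that correspond to the two labels. Note that $F$ is disjoint from both
labels, and that $uv\in F'$.

(a) The set $F$ intersects every entrance of order less than $j$, so
$\varphi_F^-$ is at least $j$ on all non-empty sets. Since
$N_F^-(X)\subseteq S$ and $N_F^-(X')\subseteq S'$, both inclusions are
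equalities and $\varphi_F^-(X)=\varphi_F^-(X')=j$. By submodularity,
$\varphi_F^-(X\cup X')=j$. By the ordering of ${\cal C}$, the set $X$ has
maximum size among the sets on which $\varphi_F^-$ equals $j$. Hence
$X'\subseteq X$, and so
\[
X'\cup S'=X'\cup N_F^-(X')\subseteq X\cup N_F^-(X)=X\cup S.
\]
As $uv$ belongs to the entrance $(X,S)$, we have $v\in X$ and
$u\notin X\cup S$. If $v\in X'$, then $uv$ belongs to the entrance
$(X',S')$. This is impossible, because that entrance is disjoint from $F'$.

(b) In the same way, $\varphi_F^+$ is at least $j$ on all non-empty sets,
$S=N_F^+(X)$, $S'=N_F^+(X')$, and $\varphi_F^+(X\cap X')=j$. This time $X$
has minimum size among the non-empty sets on which $\varphi_F^+$ equals
$j$, so $X\subseteq X'$. If $X=X'$, then $S=S'$ and the two labels
coincide, so $X\neq X'$. As $uv$ belongs to the exit $(X,S)$, we have
$u\in X\subseteq X'$ and $v\notin X\cup S$. As $F'$ is disjoint from the
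exit $(X',S')$, we have $v\in X'\cup S'$.
\end{proof}

Thus the sets $X$ in one phase are distinct and form a laminar family.
From now on we identify a label with its set $X$, and we write $S(X)$ for
its second component. By Lemma~\ref{lem:phase}(b), a segment
$X_1\subset\dots\subset X_r$ of an exit phase has the following property.
\begin{equation}\label{eq:segment}
\text{For $h<i$, the head of the pivot of $X_h$ lies in $X_i\cup S(X_i)$
but not in $X_h\cup S(X_h)$.}
\end{equation}
In particular, the pivots in a segment have distinct heads.

We can now describe the obstructions in an arbitrary digraph.

\begin{theorem}\label{thm:obstruction}
Let $\ell=2k-1$, and let $D=(V,A)$ be an $\ell$-strong digraph that does
not have $t$ arc-disjoint $k$-strong spanning subdigraphs. Then there are a
set $R\subseteq A$, an integer $b\geq0$, and pairwise disjoint non-empty
sets $U_1,\dots,U_b\subseteq V$ with the following properties.
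\begin{enumerate}[(i)]
\item Each $U_i$ has at most $\ell-1$ out-neighbours in $D\setminus R$.
\item For every $Y\subseteq V$, at most
  $2t\ell|Y|+tb\ell(\ell+1)+t-1$ arcs of $R$ have their head in $Y$.
\item $\kappa(D)\leq 2t\ell^2(b+1)$. If $k=1$, then also
  $\lambda(D)\leq 2t(b+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:runs} with $E=A$ and $t$ copies of ${\cal C}$. We
obtain $t$ runs, not all empty. Let $R$ be the set of arcs that belong to
some label, and put $D_0=D\setminus R$. At most $t-1$ arcs of $R$ are not
pivots. We write $N^-$ and $N^+$ for neighbourhoods in $D_0$. By the
definition of $R$,
\begin{equation}\label{eq:closed}
N^-(X)\subseteq S(X)\ \text{ for every entrance label $X$,}\qquad
N^+(X)\subseteq S(X)\ \text{ for every exit label $X$.}
\end{equation}
Let $U_1,\dots,U_b$ be a largest family of pairwise disjoint exit labels,
taken from any of the runs. Then (i) follows from \eqref{eq:closed}. By
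(L2), every exit phase has at most $2b$ segments.

\begin{claim}\label{cl:sparse}
Property (ii) holds.
\end{claim}
\begin{subproof}
By Lemma~\ref{lem:phase}(a), the pivots of an entrance phase have distinct
heads. So at most $|Y|$ of them have their head in $Y$.

Consider a segment $X_1\subset\dots\subset X_r$ of an exit phase of order
$j$. By \eqref{eq:segment}, the pivots of $X_1,\dots,X_{r-1}$ have distinct
heads, all in $(X_r-X_1)\cup S(X_r)$. Hence at most
$|Y\cap(X_r-X_1)|+j+1$ pivots of the segment have their head in $Y$. By
(L3), the whole phase has at most $|Y|+2b(j+1)$ such pivots.

Summing over $j=0,\dots,\ell-1$ gives at most $2\ell|Y|+b\ell(\ell+1)$ such
pivots in each run. It remains to sum over the $t$ runs and add the arcs
that are not pivots.
\end{subproof}

To prove (iii), we look for a set that has few in-neighbours in $D_0$ and
is split by no label. We find it by treating the phases one at a time.

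\begin{claim}\label{cl:step}
Let $Z$ be a non-empty set of vertices, and consider a non-empty phase of
order $j$. Then there is a non-empty set $Z'\subseteq Z$ which is split by
no label of this phase and which satisfies
\[
|N^-(Z')\cap Z|\leq
\begin{cases}
j & \text{for an entrance phase,}\\
(2b+2)j & \text{for an exit phase.}
\end{cases}
\]
\end{claim}
\begin{subproof}
Consider first an entrance phase. If no label intersects $Z$, take $Z'=Z$.
Otherwise let $X$ be a minimal label intersecting $Z$, and take
$Z'=Z\cap X$. Every label that intersects $Z'$ contains $X$, so no label
splits $Z'$. By \eqref{eq:closed}, $N^-(Z')\cap Z\subseteq S(X)$.

Now consider an exit phase. Let $Q$ be the union of the sets $S(X)$ over
the tops $X$ of all segments, so that $|Q|\leq 2bj$. If $Z\subseteq Q$, let
$Z'$ consist of any one vertex of $Z$. Otherwise let $Y$ be the vertex set
of an initial strong component of $\induce{D_0}{Z-Q}$. Then
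$N^-(Y)\cap Z\subseteq Q$. So it suffices to find a non-empty
$Z'\subseteq Y$, split by no label, with $|N^-(Z')\cap Y|\leq 2j$.

Suppose that two disjoint labels intersect $Y$. Then two siblings $X$ and
$X'$ intersect $Y$. Since $\induce{D_0}{Y}$ is strong, it has an arc
leaving $X$. By \eqref{eq:closed} and (L1), the head of this arc lies in
$S(X)\subseteq Q$, a contradiction. Hence the labels that intersect $Y$
form a chain $X_1\supset\dots\supset X_m$. Put $S_i=S(X_i)$ for $i\in[m]$,
and put $X_0=V$ and $S_0=\emptyset$. Let $i$ be the largest index such that
$Y\subseteq X_i\cup S_i$.

If $i=m$, take $Z'=Y\cap X_m$. No label splits $Z'$, and
$Y-Z'\subseteq S_m$.

If $i<m$, then the set $Y'=Y-X_{i+1}-S_{i+1}$ is non-empty. Take
$Z'=Y'\cap X_i$ if this set is non-empty, and otherwise let $Z'$ consist of
any one vertex of $Y'$. In both cases no label splits $Z'$. By
\eqref{eq:closed}, $D_0$ has no arc from $X_{i+1}$ to $Y'$. A vertex of $Y$
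outside $X_{i+1}\cup S_{i+1}\cup S_i$ lies in $Y'\cap X_i$, and hence in
$Z'$. Therefore $N^-(Z')\cap Y\subseteq S_i\cup S_{i+1}$.
\end{subproof}

\begin{claim}\label{cl:Z}
There are a non-empty set $Z$, split by no label, and a vertex
$y\notin Z\cup N^-(Z)$, such that
\[
|N^-(Z)|\leq \ell-1+t\bigl(b+\tfrac32\bigr)\ell(\ell-1).
\]
\end{claim}
\begin{subproof}
Take any label $(X,S)$. If it is an entrance, let $Z_0=X$ and choose
$y\in V-X-S$. If it is an exit, let $Z_0=V-X-S$ and choose $y\in X$. In
both cases $Z_0$ is non-empty, $N^-(Z_0)\subseteq S$, and
$y\notin Z_0\cup S$.

Starting from $Z_0$, apply Claim~\ref{cl:step} to each non-empty phase of
each run in turn, and let $Z$ be the final set. A label that does not split
a set does not split its subsets, so no label splits $Z$. Also
$Z\cup N^-(Z)\subseteq Z_0\cup S$, so this set does not contain $y$.

If $Z''\subseteq Z'$, then
$N^-(Z'')\subseteq N^-(Z')\cup(N^-(Z'')\cap Z')$. So the phases of one run
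add at most $\sum_{j=0}^{\ell-1}(2b+3)j=(b+\frac32)\ell(\ell-1)$
in-neighbours.
\end{subproof}

\begin{claim}\label{cl:few}
At most $t\ell+tb\ell(\ell+1)+t-1$ arcs of $R$ have their head in $Z$.
\end{claim}
\begin{subproof}
If the pivot of an entrance label $X$ has its head in $Z$, then
$Z\subseteq X$, because $X$ does not split $Z$. By
Lemma~\ref{lem:phase}(a), each entrance phase has at most one such pivot.

If the pivot of an exit label $X$ has its head in $Z$, then
$Z\not\subseteq X$, and so $Z\cap X=\emptyset$. Consider a segment of an
exit phase of order $j$ which contains such a label, and let $X^*$ be the
largest such label in it. By \eqref{eq:segment}, the other pivots of this
segment with head in $Z$ have distinct heads, all in $S(X^*)$. So the
segment has at most $j+1$ pivots with head in $Z$, and the phase has at
most $2b(j+1)$.

Summing over the phases and the runs, and adding the arcs that are not
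pivots, proves the claim.
\end{subproof}

Put $P=N^-(Z)$. The set $V-Z-P$ contains $y$, and all arcs of $D$ from this
set to $Z$ belong to $R$. By Lemma~\ref{lem:menger} and
Claims~\ref{cl:Z} and~\ref{cl:few},
\begin{align*}
\kappa(D)&\leq \ell-1+t\bigl(b+\tfrac32\bigr)\ell(\ell-1)+t\ell+tb\ell(\ell+1)+t-1\\
&=2tb\ell^2+\tfrac32t\ell^2-\tfrac12t\ell+\ell+t-2\ \leq\ 2t\ell^2(b+1).
\end{align*}
The last step uses $\ell+t-1\leq t\ell$. If $k=1$, then $\ell=1$ and
$P=\emptyset$. In that case Claim~\ref{cl:few} bounds the number of all
arcs entering $Z$, so $\lambda(D)\leq 2t(b+1)$. This proves (iii).
\end{proof}

\section{Digraphs with small independence number or large out-degree}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=2k-1$, $\alpha=\alpha(D)$ and $\delta=\delta^+(D)$. Let
$K=\kappa(D)$ if $k\geq2$, and let $K=\lambda(D)$ if $k=1$. Since
$\lambda(D)\geq\kappa(D)$, we may assume that
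$K\geq 64t^2k^3\min\{k\alpha,n/\delta\}$. In particular
$\delta\geq K\geq 64t^2k^3$, and $D$ is $\ell$-strong.

Suppose that $D$ does not have the desired subdigraphs, and let $R$ and
$U_1,\dots,U_b$ be given by Theorem~\ref{thm:obstruction}. Then
\begin{equation}\label{eq:K}
K\leq 2t\ell^2(b+1).
\end{equation}
As $2t\ell^2<K$, we have $b\geq1$. Choose a vertex $u_i\in U_i$ for each
$i\in[b]$.

We first compare $b$ with $\alpha$. By (i) and (ii), the number of arcs of
$\induce{D}{\{u_1,\dots,u_b\}}$ is at most
\[
b(\ell-1)+2t\ell b+tb\ell(\ell+1)+t-1\ \leq\ b\bigl(t\ell(\ell+4)-1\bigr).
\]
By Tur\'an's theorem, a graph of order $b$ and average degree at most $d$
has an independent set of size at least $b/(d+1)$. Hence
$b\leq(2t\ell(\ell+4)-1)\alpha$, and so $b+1\leq 2t\ell(\ell+4)\alpha$. By
the inequality of arithmetic and geometric means,
$\ell^3(\ell+4)<(\ell+1)^4=16k^4$. Thus \eqref{eq:K} gives
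\[
K\leq 4t^2\ell^3(\ell+4)\alpha<64t^2k^4\alpha.
\]

We now compare $b$ with $n/\delta$. An arc leaving $u_i$ belongs to $R$, or
ends in $U_i$, or ends at an out-neighbour of $U_i$ in $D\setminus R$.
Summing over $i$, and using (i) and (ii) with $Y=V$, we obtain
\[
b\delta\ \leq\ \bigl(2t\ell n+tb\ell(\ell+1)+t-1\bigr)+n+b(\ell-1)
\ \leq\ (2t\ell+1)n+bt\ell(\ell+2).
\]
Since $t\ell(\ell+2)<4tk^2\leq\delta/2$, it follows that
$b\leq(4t\ell+2)n/\delta$. Hence $b+1\leq(4t\ell+3)n/\delta\leq 8tkn/\delta$,
and \eqref{eq:K} gives
\[
K\leq 16t^2k\ell^2\,\frac n\delta<64t^2k^3\,\frac n\delta.
\]
The two upper bounds on $K$ together contradict the hypothesis.
\end{proof}

\section{Digraphs with independence number 2 and no good pair at a given root}
\label{sec:example}

It is noted in \cite{BBHY} that Conjecture~\ref{conj:root} fails if
parallel arcs are allowed, by a 6-vertex example from \cite{BJ09}. All
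parallel arcs in that example are incident with the root. We observe that
they can be removed by replacing the root with a semicomplete digraph.

Let $H$ be the digraph with vertex set $\{a,b,c,d,e\}$ and arc set
\[
\{ab,\ ac,\ bc,\ bd,\ db,\ cd,\ ce,\ de\}.
\]
Let $S$ be a strong semicomplete digraph on at least 2 vertices, disjoint
from $H$. We obtain $D_S$ from $H$ and $S$ by adding the arc $ea$, all arcs
from $e$ to $V(S)$, and all arcs from $V(S)$ to $a$. See
Figure~\ref{fig:DS}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[v/.style={circle,draw,minimum size=16pt,inner sep=0.5pt},
  arc/.style={->,line width=0.03cm}]
\node[draw,rounded corners,minimum width=1.6cm,minimum height=0.7cm] (S) at (2,3.4) {$S$};
\node[v] (a) at (0,2) {$a$};
\node[v] (b) at (0,0) {$b$};
\node[v] (c) at (2,1) {$c$};
\node[v] (d) at (4,0) {$d$};
\node[v] (e) at (4,2) {$e$};
\draw[arc] (a) to (b); \draw[arc] (a) to (c); \draw[arc] (b) to (c);
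\draw[arc] (c) to (d); \draw[arc] (c) to (e); \draw[arc] (d) to (e);
\draw[arc] (b) to (d); \draw[arc] (d) to[bend left=20] (b);
\draw[arc] (e) to (a);
\draw[->,line width=0.08cm] (e) to (S);
\draw[->,line width=0.08cm] (S) to (a);
\end{tikzpicture}
\caption{The digraph $D_S$. A thick arc stands for all arcs in the
  direction shown.}\label{fig:DS}
\end{center}
\end{figure}

\begin{proposition}\label{prop:example}
The digraph $D_S$ is 2-arc-strong and has independence number 2. It has no
good pair with both roots in $V(S)$.
\end{proposition}

\begin{proof}
The sets $V(S)\cup\{a,e\}$ and $\{b,c,d\}$ induce semicomplete digraphs,
and $b$ is not adjacent to $e$. So $\alpha(D_S)=2$.

In $H$, the sets $\{ab,bc,bd,ce\}$ and $\{ac,cd,db,de\}$ are arc-disjoint
out-branchings rooted at $a$. The sets $\{ab,bd,cd,de\}$ and
$\{ac,bc,db,ce\}$ are arc-disjoint in-branchings rooted at $e$. So, after
one arc of $D_S$ is deleted, every vertex of $H$ is still reachable from
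$a$ and can still reach $e$. Since $S$ is strong and has at least 2
vertices, every vertex of $S$ is still reachable from $e$ and can still
reach $a$. Hence $D_S$ is 2-arc-strong.

Suppose that $I$ is an in-branching and $O$ is an out-branching, that they
are arc-disjoint, and that both roots lie in $V(S)$. Each of $a,b,c,d$ has
out-degree 2 and is the tail of an arc of $I$. Each of $b,c,d,e$ has
in-degree 2 and is the head of an arc of $O$. In particular, $I$ contains
$ac$ or $ab$.

If $ac\in I$, we deduce in turn that $bc\in O$, $bd\in I$, $cd\in O$,
$ce\in I$, $de\in O$ and $db\in I$. Then $I$ contains the directed 2-cycle
$(b,d,b)$, a contradiction. If $ab\in I$, we deduce in turn that $db\in O$,
$de\in I$, $ce\in O$, $cd\in I$ and $bd\in O$. Then $O$ contains that
2-cycle, again a contradiction.
\end{proof}

Taking $S$ of order $n-5$ disproves Conjecture~\ref{conj:root} for every
order $n\geq7$. So the main theorem of \cite{BBHY} becomes false when a
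common root is prescribed.

\section{Remarks and open problems}

The number $b$ enters the proof of Theorem~\ref{thm:obstruction} only
through the exit phases. An entrance phase has at most one pivot with head
in $Z$, whereas an exit phase may have one in each of its segments. This is
the reason why our argument does not answer Problem~\ref{prob:main} in
general.

By Theorem~\ref{thm:obstruction}, applied to $D$ and to its converse, a
negative answer would require very special digraphs. They would need a
sparse set of arcs whose deletion creates many disjoint sets with few
out-neighbours, and also a sparse set whose deletion creates many disjoint
sets with few in-neighbours. We expect the answer to be positive.

\begin{conjecture}
There is a constant $C$ such that every $Ctk$-strong digraph has $t$
arc-disjoint $k$-strong spanning subdigraphs.
\end{conjecture}

The degrees show that connectivity at least $tk$ is needed. The following
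special case may be more accessible.

\begin{problem}
For fixed $\alpha$ and $t$, does connectivity $(1+o(1))tk$ suffice, as
$k\to\infty$, for digraphs of independence number at most $\alpha$?
\end{problem}

Lemma~\ref{lem:runs} relies on a fixed point theorem, and so our proof does
not give an efficient algorithm.

\begin{problem}
Can the subdigraphs in Theorem~\ref{thm:main} be found in polynomial time?
\end{problem}

Finally, each digraph $D_S$ has cut-vertices, namely $a$ and $e$.

\begin{problem}
Does Conjecture~\ref{conj:root} hold for 2-strong digraphs?
\end{problem}

\end{document}
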